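\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\bC{\mathbf C}\def\bG{\mathbf G}\def\bP{\mathbf P}
\def\bQ{\mathbf Q}\def\bZ{\mathbf Z}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cF{\mathcal F}\def\cI{\mathcal I}\def\cK{\mathcal K}\def\cM{\mathcal M}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cQ{\mathcal Q}\def\cS{\mathcal S}
\def\cU{\mathcal U}\def\cX{\mathcal X}
\def\m{\mathfrak m}\def\fS{\mathfrak S}
\def\tV{\widetilde V}
\def\bw#1{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Pic}{Pic}
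\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mor}{Mor}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{The universal K3 surface of genus 28 is rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the universal K3 surface of genus $28$ is a rational variety. In
particular, the moduli space of polarized K3 surfaces of degree $54$ is
unirational. We also prove that the moduli space of special cubic fourfolds of
discriminant $68$ is unirational. Both results come from a parametrization of
Debarre--Voisin fourfolds containing certain rational curves, of degree $8$ and
$9$ respectively, whose associated scrolls in $\mathbf P^9$ are nodal.
\end{abstract}

\subjclass{14J28, 14J42, 14J10, 14M20}
\keywords{K3 surfaces, unirationality, hyperk\"ahler fourfolds, cubic fourfolds}

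\maketitle
\tableofcontents

\section{Introduction}

The moduli space $\cF_g$ of primitively polarized complex K3 surfaces of genus
$g$, that is, of degree $2g-2$, is irreducible of dimension $19$. It is an old
problem to decide for which $g$ a general such surface can be written down
using free parameters, in other words, for which $g$ the space $\cF_g$ is
unirational. There are only finitely many such genera: by
Gritsenko--Hulek--Sankaran \cite{ghs}, the Kodaira dimension of $\cF_g$ is
non-negative for $g\ge41$, except possibly for $g=42,45,46,48$.

In the other direction, almost every genus has required its own construction.
The cases $g\le5$ are classical, and Mukai treated $6\le g\le13$ and
$g=16,18,20$ in a series of papers beginning with \cite{mukai} (see
\cite[Section~7]{hs} for a survey). The cases $g=15$ and $g=21$ appear in recent
work of Meng \cite{meng15,meng21}. A second method goes through Hassett's
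divisors $\cC_d$ of special cubic fourfolds \cite{hassett}. Nuer \cite{nuer}
proved that $\cC_d$ is unirational for $12\le d\le38$ and for $d=44$, which
settles $g=14$. Farkas and Verra then studied the universal K3 surface
$\cF_{g,1}$, the moduli space of polarized K3 surfaces with one marked point.
They showed that $\cF_{14,1}$ is rational \cite{fv14}, and that $\cF_{22,1}$ and
$\cC_{42}$ are unirational \cite{fv22}. The values $g=22$ and $d=44$ are the
largest for which we know of a unirationality proof in the literature.

In this paper we treat $g=28$ and $d=68$. Since $9$ divides $54$, a very general
K3 surface of genus $28$ is not associated with a cubic fourfold \cite{hassett}.
It is, however, associated with a Debarre--Voisin fourfold (see \cite{bffm}).
Recall that if $V$ is a vector space of dimension $10$ and $\sigma\in\bw3V^\vee$
is a general trivector, then
\[
X_\sigma\coloneqq\{[U]\in\Gr(6,V)\mid\sigma|_U=0\}
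\]
is a hyperk\"ahler fourfold \cite{dv}. The fourfolds of Picard rank at least $2$
have their periods on the Heegner divisors $\cD_{d}$, and we will be concerned
with $\cD_{54}$ and $\cD_{68}$.
\medskip

\noindent{\bf K3 surfaces of genus 28.} Our main result is the following.

\begin{theorem}[see Theorem~\ref{thm:rational}]\label{thm:A}
The universal K3 surface $\cF_{28,1}$ is rational. In particular, $\cF_{28}$ is
unirational.
\end{theorem}

The parametrization is easy to describe. Write $V=V_1\oplus V_2$ with
$\dim V_i=5$, and choose two rational quartic curves $t\mapsto U_i(t)$ in the
Grassmannians $\Gr(3,V_i)$. Choose also a trivector $\sigma$ that vanishes on
$U_1(t)\oplus U_2(t)$ for all $t$. For very general choices, these trivectors
form a vector space of dimension $22$, the fourfold $X_\sigma$ is smooth, and
the deformations in $X_\sigma$ of the octic curve $t\mapsto U_1(t)\oplus U_2(t)$
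are parametrized by a K3 surface of genus $28$. The octic itself is the marked
point.
\medskip

\noindent{\bf Cubic fourfolds of discriminant 68.} Curves of degree $9$ lead to
our second result.

\begin{theorem}[see Theorem~\ref{thm:68}]\label{thm:B}
The Hassett divisor $\cC_{68}$ is unirational.
\end{theorem}

The idea of viewing a universal K3 surface as a space of rational curves on
hyperk\"ahler fourfolds, and of parametrizing these curves by nodal scrolls, is
due to Farkas--Verra \cite{fv14,fv22}, who build on Hassett--Tschinkel
\cite{ht}. For Debarre--Voisin fourfolds, Benedetti--Song \cite{bs} proved that
$\cD_{22}$, $\cD_{24}$, and $\cD_{28}$ are unirational by imposing on $\sigma$
linear conditions attached to a flag in $V$. Our linear conditions are attached
to a rational curve in $\Gr(6,V)$, and two points need to be established. First,
we show that the dependencies among these conditions are counted by the nodes of
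a four-dimensional scroll in $\bP(V^\vee)$. Second, the resulting linear systems
are too small for a Bertini argument, so smoothness has to be proved otherwise.
We obtain it by deforming explicit curves that lie on a degenerate
Debarre--Voisin variety studied by Hivert \cite{hivert} and by
Debarre--Han--O'Grady--Voisin \cite{dhov}. The computations in this paper can be
checked by hand. Table~\ref{table} collects the numerical data.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|r|c|c|}
\hline
Heegner divisor & $\cD_{54}$ & $\cD_{68}$\\
\hline
degree of the rational curve & $8$ & $9$\\
quotient bundle on the curve & $\cO(2)^{\oplus4}$ & $\cO(2)^{\oplus3}\oplus\cO(3)$\\
number of nodes & $2$ & $4$\\
dimension of the space of trivectors & $22$ & $14$\\
Picard lattice of $X_\sigma$ &
$\begin{psmallmatrix}22&8\\8&-2\end{psmallmatrix}$ &
$\begin{psmallmatrix}22&2\\2&-6\end{psmallmatrix}$\\
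\hline
associated moduli space & $\cF_{28}$ & $\cC_{68}$\\
\hline
\end{tabular}
\medskip
\caption{The two explicit curves and their divisors}\label{table}
\end{table}

Section~\ref{sec:general} contains the dimension count and the deformation
argument, which are common to both cases. Theorem~\ref{thm:A} is proved in
Section~\ref{sec:54} and Theorem~\ref{thm:B} in Section~\ref{sec:68}. A lemma in
multilinear algebra is left to the Appendix.
\medskip

\noindent{\bf Notation.} We work over $\bC$, and $\bP(B)$ is the space of lines
in $B$. The tautological subbundle and quotient bundle on $\Gr(6,V)$ are $\cU$
and $\cQ$, and $H$ is the Pl\"ucker class. On a hyperk\"ahler fourfold $X$ of
$\mathrm{K3}^{[2]}$-type, $q$ is the Beauville--Bogomolov--Fujiki form, so that
\begin{equation}\label{eq:fujiki}
x_1x_2x_3x_4=q(x_1,x_2)q(x_3,x_4)+q(x_1,x_3)q(x_2,x_4)+q(x_1,x_4)q(x_2,x_3).
\end{equation}
We write $\Lambda$ for the abstract lattice $(H^2(X,\bZ),q)$. A curve $C\subset X$
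is \emph{dual} to $e\in H^2(X,\bQ)$ if $x\cdot C=q(x,e)$ for all $x$. On a Hilbert
square, $2\delta$ is the class of the divisor of non-reduced subschemes.

\section{General results on rational curves in Debarre--Voisin varieties}
\label{sec:general}

\subsection{Moduli spaces}\label{sec:moduli}

We call $\sigma$ \emph{smooth} if $X_\sigma$ is smooth of dimension $4$. We will
use the following known facts.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item The smooth trivectors form the complement of the hypersurface defined by
an $\SL(V)$-invariant polynomial, the discriminant
\textup{\cite[Lemma~3.1 and Proposition~3.2]{bs}}.
\item If $\sigma$ is smooth, $X_\sigma$ is a hyperk\"ahler fourfold of
$\mathrm{K3}^{[2]}$-type on which $H$ has square $22$ and divisibility $2$. Every
first-order deformation of $(X_\sigma,H)$ comes from a deformation of $\sigma$.
The classes $c_i=c_i(\cU^\vee|_{X_\sigma})$ satisfy $c_1^4=1452$, $c_1^2c_2=825$,
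$c_2^2=477$, $c_1c_3=330$, and $c_4=105$ \textup{\cite{dv}}.
\item Let $\cM$ be the GIT quotient by $\SL(V)$ of the set of smooth
$[\sigma]\in\bP(\bw3V^\vee)$, and let $\cM_{22}^{(2)}$ be the \textup(normal\textup)
moduli space of polarized fourfolds with the invariants in \textup{(2)}. The
morphism $\m\colon\cM\to\cM^{(2)}_{22}$ is birational \textup{\cite{ogrady}}.
\end{enumerate}
\end{theorem}

By (2), the local period map is a submersion at every smooth $\sigma$. Hence a
very general $X_\sigma$ has Picard group $\bZ H$, and all its curves have degree
divisible by $11$. Moreover, if $\Sigma\subset\bw3V^\vee$ is an irreducible
hypersurface whose general point is smooth, then $X_\sigma$ has Picard rank at
most $2$ for $\sigma$ very general in $\Sigma$, and the image of $\Sigma$ in
$\cM_{22}^{(2)}$ has dimension at least $19$.

If $N\subset\Lambda$ is a saturated sublattice of signature $(1,1)$ containing
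$H$, then $|\disc N|=2d$ with $d=|\disc N^\perp|$, and the periods orthogonal to
$N$ form the irreducible Heegner divisor $\cD_d$
\cite[Proposition~4.1 and its proof]{dm}.

We also need two facts on projective fourfolds of $\mathrm{K3}^{[2]}$-type, for
which we refer to the surveys \cite{markman,debarre}. A Hodge isometry between
second cohomology lattices that takes an ample class to an ample class is
induced by an isomorphism (the Torelli theorem). The ample cone is a connected
component of the complement, in the positive cone, of the hyperplanes
$\kappa^\perp$, where $\kappa\in\Pic(X)$ has square $-2$, or has square $-10$ and
divisibility $2$.

\subsection{Rational curves and their nodes}\label{sec:nodes}

For a morphism $f\colon\bP^1\to\Gr(6,V)$ of degree $k$, we set $U=f^*\cU$,
$Q=f^*\cQ$, and
\[
K(f)\coloneqq\{\sigma\mid f(\bP^1)\subset X_\sigma\}
=\ker\big(\bw3V^\vee\to H^0(\bP^1,\bw3U^\vee)\big).
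\]
We say that $f$ is \emph{admissible} if $k\in\{8,9\}$, if
$Q\simeq\cO(2)^{\oplus3}\oplus\cO(k-6)$, and if $V\to\tV\coloneqq H^0(Q)$ is
injective. This is an open condition on $f$. The spaces
\[
A\coloneqq H^0(Q(-2)),\qquad B\coloneqq H^0(\cO_{\bP^1}(2)),\qquad
W\coloneqq\tV/V
\]
then have dimensions $k-4$, $3$, and $k-6$. The multiplication
$A\otimes B\to\tV$ induces a map
\[
\varphi\colon A\otimes\cO_{\bP(B)}(-1)\longrightarrow W\otimes\cO_{\bP(B)}
\]
on the plane $\bP(B)$. A \emph{node} of $f$ is a point of the support of
$\coker\varphi$. It is \emph{simple} if the stalk of $\coker\varphi$ there has
length $1$.

If $\beta\in B$ has two distinct zeros $x$ and $y$, then $A\beta$ is the space of
sections of $Q$ vanishing at $x$ and $y$. Therefore
\begin{equation}\label{eq:node}
\ker\varphi_\beta\simeq U_x\cap U_y,\qquad
(\coker\varphi_\beta)^\vee=\{w\in Q_x^\vee\oplus Q_y^\vee\subset\tV^\vee\mid w|_V=0\}.
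\end{equation}
So $[\beta]$ is a node exactly when the rulings over $x$ and $y$ of the scroll
$\bP(Q^\vee)\to\bP(V^\vee)$ meet. Note that $\varphi$ is defined for any
$10$-dimensional subspace $V\subset\tV$. If $V$ fails to generate $Q$ at $x$,
then $\varphi_\beta$ fails to be surjective whenever $\beta(x)=0$. Thus $V$
defines an admissible curve as soon as $\coker\varphi$ has finite support.

\begin{proposition}\label{prop:count}
Let $f$ be an admissible curve of degree $k$ with a finite number $n$ of nodes.
Then $\dim K(f)\ge100-10k+n$, with equality if all the nodes are simple.
\end{proposition}

\begin{proof}
The bundle $\bw3U^\vee$ is globally generated of rank $20$ and degree $10k$, so
it has $10k+20$ sections. Hence $\dim K(f)=100-10k+\dim R$, where $R$ is the
cokernel of $\bw3V^\vee\to H^0(\bw3U^\vee)$. By Serre duality, $R^\vee$ is the
kernel of $H^1((\bw3U)(-2))\to\bw3V\otimes H^1(\cO(-2))$. The exact sequence
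\[
0\to\bw3U\to\bw3V\otimes\cO\to\bw2V\otimes Q\to V\otimes\Sym^2Q
\]
therefore gives
\[
R^\vee=\ker\big(\bw2V\otimes A\to V\otimes H^0((\Sym^2Q)(-2))\big).
\]
By Lemma~\ref{lem:kernel}(1), the same kernel with $\tV$ in place of $V$ is
$\bw3A\otimes\Sym^2B$. An element of $\bw2\tV\otimes A$ lies in $\bw2V\otimes A$
if and only if its image in $W\otimes\tV\otimes A$ is zero. On
$\bw3A\otimes\Sym^2B$, this last map factors through $W\otimes B\otimes\bw2A$,
which injects into $W\otimes\tV\otimes A$ by Lemma~\ref{lem:kernel}(2).
Dualizing, we find that $R$ is the cokernel of the map
\begin{equation}\label{eq:R}
W^\vee\otimes\bw2A^\vee\otimes B^\vee\longrightarrow\bw3A^\vee\otimes\Sym^2B^\vee
\end{equation}
given by multiplication by $W^\vee\subset A^\vee\otimes B^\vee$.

Consider now the Koszul complex of $\varphi^\vee$ on $\bP(B)$:
\[
0\to\Sym^3W^\vee\otimes\cO(-1)\to\Sym^2W^\vee\otimes A^\vee\otimes\cO
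\to W^\vee\otimes\bw2A^\vee\otimes\cO(1)\to\bw3A^\vee\otimes\cO(2)\to0.
\]
Its last map induces \eqref{eq:R} on global sections and has cokernel
$(\bw3\cN)(2)$, where $\cN=\coker(W^\vee\otimes\cO(-1)\to A^\vee\otimes\cO)$. Away
from the nodes, $\cN$ is locally free of rank $2$ and the complex is exact. So
neither the terms of the complex nor its homology sheaves have higher
cohomology, and the two hypercohomology spectral sequences give
$R\simeq H^0((\bw3\cN)(2))$.

At a node, $\cN$ needs at least three generators, so $\bw3\cN\ne0$. Near a simple
node, $\varphi$ is the direct sum of an identity matrix and of a row
$(\psi_1,\psi_2,\psi_3)$ whose entries generate the maximal ideal. There,
$\bw3\cN\simeq\cO/(\psi_1,\psi_2,\psi_3)$ has length $1$.
\end{proof}

A node is cut out by three equations on a surface, so it disappears under a
general deformation of $f$. This changes if a trivector is carried along.

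\begin{lemma}\label{lem:persist}
Let $(f_z,\sigma_z)_{z\in T}$ be a family over a variety $T$, with $f_z$
admissible and $\sigma_z\in K(f_z)$. Suppose that, for some $o\in T$, the curve
$f_o$ has a simple node with distinct zeros $x_0,y_0$, and that
$V_3\coloneqq U_{x_0}\cap U_{y_0}$ satisfies $\sigma_o(V_3,V_3,V)\ne0$. Then, for
$z$ close to $o$, the curve $f_z$ has a node close to the given one.
\end{lemma}

\begin{proof}
We work near $(o,x_0,y_0)$ in $T\times\bP^1\times\bP^1$. At this point the map
$U_x\to Q_y$ has rank $3$. Fix $v\in V$ outside the hyperplane
$U_{x_0}+U_{y_0}$. We can find a local frame $u_1,\dots,u_6$ of $U_x$ and
functions $\psi_1,\psi_2,\psi_3$ such that $u_4,u_5,u_6,v$ induce a frame of
$Q_y$, and $u_i-\psi_iv\in U_y$ for $i\le3$. The nodes are defined by
$\psi_1=\psi_2=\psi_3=0$, and $u_1,u_2,u_3$ span $V_3$ at the base point. Since
$\sigma_z$ vanishes on both $U_x$ and $U_y$, we have
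\[
\psi_1\,\sigma_z(v,u_2,u_3)+\psi_2\,\sigma_z(u_1,v,u_3)+\psi_3\,\sigma_z(u_1,u_2,v)=0.
\]
As $\sigma_o(V_3,V_3,U_{x_0}+U_{y_0})=0$, the hypothesis says that one of the
three coefficients is a unit. So the nodes are defined by two equations in the
two variables $(x,y)$. An isolated solution of such a system persists under
small perturbations.
\end{proof}

\subsection{A degeneration to Hilbert squares of sextic K3 surfaces}
\label{sec:degeneration}

Let $(V_4,\omega)$ be a symplectic vector space of dimension $4$. Its Lagrangian
planes $\ell$ are parametrized by a smooth quadric threefold $Y\subset\bP^4$,
with hyperplane class $L$. We take $V=\Sym^2V_4$, we identify $V$ with $V^\vee$
using $\omega$, and we define a trivector $\sigma_0$ by
\[
\sigma_0(u^2,v^2,w^2)=\omega(u,v)\,\omega(v,w)\,\omega(w,u).
\]
Up to a scalar, this is the invariant $3$-form of the Lie algebra
$\mathfrak{sp}_4$.

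\begin{theorem}[Hivert \cite{hivert}, see also \cite{dhov}]\label{thm:hivert}
The scheme $X_{\sigma_0}$ is smooth of dimension $6$. There is an isomorphism
$Y^{[2]}\to X_{\sigma_0}$ that takes a pair of transverse planes
$\{\ell,\ell'\}$ to $\Sym^2\ell\oplus\Sym^2\ell'$, and under which $H=2L-\delta$.
\end{theorem}

The annihilator of $\Sym^2\ell\oplus\Sym^2\ell'$ is the four-dimensional space
$\ell\cdot\ell'\subset\Sym^2V_4$. For a trivector $\tau$, the restrictions
$\tau|_{\Sym^2\ell}$ define a section of $\cO_Y(3)$, whose zero locus we call
$S_\tau$. The map $\bw3V^\vee\to H^0(Y,\cO_Y(3))$ is non-zero and
$\mathrm{Sp}(V_4)$-equivariant, and its target is irreducible, so it is
surjective. The next lemma is the excess bundle computation of \cite{dhov}. We
include the proof because we need it for special $\tau$, and with $\tau$ varying.

\begin{lemma}\label{lem:family}
Suppose that $S_{\tau_0}$ is a smooth surface. Over a neighborhood $\cB$ of
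$(0,\tau_0)$ in $\bC\times\bw3V^\vee$, there is a smooth projective family
$\cX\subset\Gr(6,V)\times\cB$ whose fiber over $(\varepsilon,\tau)$ is
$X_{\sigma_0+\varepsilon\tau}$ if $\varepsilon\ne0$, and $S_\tau^{[2]}$ if
$\varepsilon=0$.
\end{lemma}

\begin{proof}
On $X_{\sigma_0}$, the cokernel $\cE$ of $d\sigma_0\colon T_{\Gr}\to\bw3\cU^\vee$
is a vector bundle of rank $2$. On the universal subscheme in $Y^{[2]}\times Y$,
which is integral, we have $\Sym^2\ell\subset\cU$. Restriction thus gives a map
from $\bw3\cU^\vee$ to the tautological bundle $\cO_Y(3)^{[2]}$. It is surjective
because $\cO_Y(3)$ is very ample and all its sections come from trivectors. It
kills the image of $d\sigma_0$ because $\sigma_0(\Sym^2\ell,\Sym^2\ell,V)=0$.
Hence $\cE\simeq\cO_Y(3)^{[2]}$, and the section of $\cE$ induced by $\tau$ has
zero scheme $S_\tau^{[2]}$.

Let $\cX$ be the closure of the family of the $X_{\sigma_0+\varepsilon\tau}$ with
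$\varepsilon\ne0$. Near a point of $X_{\sigma_0}$, choose coordinates
$(x,y)\in\bC^{18}\times\bC^6$ and a frame of $\bw3\cU^\vee$ in which
$\sigma_0=(x,0)\in\bC^{18}\times\bC^2$. Write $\tau=(\tau',\tau'')$ accordingly.
Then $\cX$ is given by
\[
x+\varepsilon\tau'(x,y)=0,\qquad\tau''(x,y)=0.
\]
For $\varepsilon=0$, these $20$ equations define $S_\tau^{[2]}$, which is smooth
of dimension $4$ when $\tau=\tau_0$. We conclude by properness.
\end{proof}

Let $\Gamma\subset Y$ be a curve of degree $5$, cut out by cubics as a scheme,
which is
\begin{enumerate}
\item[(a)] either a union of two smooth rational curves meeting transversally at
two points,
\item[(b)] or a smooth rational curve.
\end{enumerate}
A general cubic section $S=S_{\tau_0}$ containing $\Gamma$ is a smooth K3
surface. Indeed, it is smooth outside $\Gamma$ by Bertini's theorem, along the
smooth locus of $\Gamma$ because the twisted conormal bundle is globally
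generated of rank $2$, and at the singular points because $\Gamma$ has embedding
dimension $2$ there. Let $\pi\colon\Gamma\to\bP^1$ be a finite morphism of degree
$2$. Its fibers define a morphism
\[
f_\Gamma\colon\bP^1\longrightarrow S^{[2]}\subset Y^{[2]}\subset\Gr(6,V).
\]
Any $x\in H^2(S,\bZ)\subset H^2(S^{[2]},\bZ)$ has degree $x\cdot\Gamma$ on
$f_\Gamma$. If $f_\Gamma$ has Pl\"ucker degree $k$, then $\delta$ has degree
$10-k$ on it, so $f_\Gamma$ is dual to
\begin{equation}\label{eq:class}
e_\Gamma\coloneqq\Gamma-\tfrac{10-k}2\,\delta.
\end{equation}

\begin{proposition}\label{prop:deform}
There is an irreducible variety $T$, a point $o\in T$, and a family
$(f_z,\sigma_z)_{z\in T}$ with $\sigma_z\in K(f_z)$ and
$(f_o,\sigma_o)=(f_\Gamma,\sigma_0)$, with the following properties.
\begin{enumerate}
\item For general $z$, the trivector $\sigma_z$ is smooth, and there is an
isometry $H^2(X_{\sigma_z},\bZ)\simeq H^2(S^{[2]},\bZ)$ that preserves $H$ and
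takes the class dual to $f_z$ to $e_\Gamma$.
\item The image of $T$ in $\Mor(\bP^1,\Gr(6,V))\times\bw3V^\vee$ has dimension at
least $124$.
\item The closure of $\{\sigma_z\mid z\in T\}$ is a hypersurface in $\bw3V^\vee$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first check that $\Mor(\bP^1,S^{[2]})$ has dimension at most $5$ at
$f_\Gamma$. A morphism $f$ is the same as a subscheme
$\Gamma_f\subset\bP^1\times S$, finite and flat of degree $2$ over $\bP^1$. The
projection $\Gamma_f\to S$ is a closed embedding for $f=f_\Gamma$, hence for all
nearby $f$. So $f$ is determined by a deformation of $\Gamma$ in $S$ and a double
cover of $\bP^1$ by this curve. In case (a), $\Gamma$ is a fiber of an elliptic
pencil, and the double covers by a given nearby fiber depend on $1+3$ parameters
(a line bundle, and a basis of sections up to a scalar). In case (b), $\Gamma$ is
rigid and the double covers depend on $5$ parameters.

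The fibers of $\cX\to\cB$ have trivial canonical bundle, so the space of
morphisms from $\bP^1$ to these fibers has dimension at least $4+\dim\cB=125$ at
$o\coloneqq(f_\Gamma,0,\tau_0)$ \cite[Theorem~II.1.7]{kollar}. Let $T$ be a
component through $o$ of dimension at least $125$. For
$z=(f,\varepsilon,\tau)\in T$, set $f_z=f$ and $\sigma_z=\sigma_0+\varepsilon\tau$.
By the first paragraph, the image of $T$ in $\cB$ has dimension at least $120$.

Suppose that $\varepsilon$ vanishes on $T$. Then $T$ dominates the hyperplane
$\{\varepsilon=0\}$, and all the $f_z$ have degree $5$ with respect to the class
$L$ on $Y^{[2]}$. This is impossible, since a very general $S_\tau$ has Picard
group $\bZ L$ with $L^2=6$. So $\varepsilon\ne0$ at a general point of $T$, and
(1) follows by parallel transport.

Where $\varepsilon\ne0$, the map
$(\varepsilon,\tau)\mapsto\sigma_0+\varepsilon\tau$ has one-dimensional fibers.
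This gives (2), and shows that the $\sigma_z$ fill a set of dimension at least
$119$. This set is not dense, because $e_\Gamma$ is not proportional to $H$.
\end{proof}

\section{The Heegner divisor of degree 54: K3 surfaces of genus 28}
\label{sec:54}

\subsection{Split octics}\label{sec:split}

Let $P\subset\bP(B)\times\bP(B)$ be the complement of the diagonal. For
$p=(p_1,p_2)\in P$, set
\[
A_i\coloneqq B/p_i,\qquad
V_i\coloneqq\ker\big(A_i\otimes B\to\bw2A_i,\
\alpha\otimes\beta\mapsto\alpha\wedge\bar\beta\big),
\]
where $\bar\beta$ is the class of $\beta$ in $A_i$. With $A=A_1\oplus A_2$, we get
a $10$-dimensional space $V_1\oplus V_2$ of sections of $Q=A\otimes\cO(2)$, for
which $\coker\varphi=\cO_{p_1}\oplus\cO_{p_2}$. It defines an admissible curve
\[
f_p\colon\bP^1\longrightarrow\Gr(6,V_1\oplus V_2)
\]
of degree $8$, whose nodes are $p_1$ and $p_2$, both simple. The bundle $U$ is
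the sum of two subbundles $U_i\subset V_i\otimes\cO$ of rank $3$ and degree $-4$.
A \emph{split octic} is a curve in $\Gr(6,V)$ obtained from some $f_p$ by an
isomorphism $V_1\oplus V_2\simeq V$.

An admissible curve of degree $8$ is a split octic if and only if
\begin{equation}\label{eq:split}
\begin{gathered}
W^\vee\subset\Hom(B,A^\vee)\text{ has a basis $w_1,w_2$ consisting of maps of rank }2\\
\text{with distinct kernels and complementary images.}
\end{gathered}
\end{equation}
Indeed, if $p_i=\ker w_i$, then $w_1$ and $w_2$ identify $A^\vee$ with
$B/p_1\oplus B/p_2$, and a volume form identifies $B/p_i$ with its dual.

By Proposition~\ref{prop:count}, the spaces $K(f_p)$ form a vector bundle
$\cK\to P$ of rank $22$. Its total space has dimension $26$ and carries an action
of the group
\[
G\coloneqq(\bG_m^2\rtimes\fS_2)\times\PGL_2.
\]
Here $\bG_m^2$ rescales $V_1$ and $V_2$, the group $\fS_2$ exchanges the two
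indices, and $\PGL_2$ acts on $\bP^1$, and on $B=H^0(T_{\bP^1})$ as
$\mathrm{SO}_3$.

\begin{lemma}\label{lem:orbits}
Two points $(p,\sigma)$ and $(p',\sigma')$ of $\cK$ are in the same $G$-orbit if
and only if the pairs $(f_p,\sigma)$ and $(f_{p'},\sigma')$ differ by a
reparametrization of $\bP^1$ and an isomorphism of the $10$-dimensional spaces.
\end{lemma}

\begin{proof}
One direction is clear. For the other, we may assume that the reparametrization
is trivial. The isomorphism induces an isomorphism of quotient bundles, so it is
the restriction of $g\otimes\mathrm{id}_B$ for some $g\colon A\to A'$. The two
curves then have the same nodes, and we may assume that $p=p'$. The transpose of
$g$ preserves each line $(\coker\varphi_{p_i})^\vee=\bC w_i$. It therefore acts by
a scalar on the image $A_i^\vee$ of $w_i$, which means that $g\in\bG_m^2$.
\end{proof}

We write $\cK/G$ for any variety with function field $\bC(\cK)^G$.

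\begin{proposition}\label{prop:quotient}
The variety $\cK/G$ is rational of dimension $21$.
\end{proposition}

\begin{proof}
The torus decomposes $K(f_p)$ as $K_{30}\oplus K_{21}\oplus K_{12}\oplus K_{03}$,
with $K_{ij}\subset\bw iV_1^\vee\otimes\bw jV_2^\vee$. The space $K_{30}$ is the
kernel of $\bw3V_1^\vee\to H^0(\det U_1^\vee)=H^0(\cO(4))$, so its dimension is at
least $5$. The same holds for $K_{03}$.

A symmetric trilinear form $\Phi$ on $A$ defines a trivector on $A\otimes B$ by
\[
\sigma_\Phi(\alpha\otimes\beta,\alpha'\otimes\beta',\alpha''\otimes\beta'')
=\Phi(\alpha,\alpha',\alpha'')\det(\beta,\beta',\beta'').
\]
It vanishes on each $U_t$, because the elements of $B$ that vanish at $t$ only
span a plane. We thus get a map $\Sym^2A_1^\vee\otimes A_2^\vee\to K_{21}$. It is
injective, as one sees by evaluating $\sigma_\Phi$ on general vectors of the form
$\bar\beta\otimes\beta$, two in $V_1$ and one in $V_2$. The same applies to
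$K_{12}$. Since $5+6+6+5=22$, we obtain
\[
K_{21}=\Sym^2A_1^\vee\otimes A_2^\vee,\qquad K_{12}=A_1^\vee\otimes\Sym^2A_2^\vee.
\]

The line $p_2$ embeds in $A_1$, and the line $p_1$ embeds in $A_2$. Restricting
the quadratic factors to these lines gives a $G$-equivariant surjection of vector
bundles over $P$
\[
\cK\longrightarrow E\coloneqq\big(A_1^\vee\otimes p_1^{\otimes-2}\big)\oplus
\big(A_2^\vee\otimes p_2^{\otimes-2}\big),
\]
with kernel of rank $18$. The diagonal subgroup $\mu_3\subset\bG_m^2$ acts
trivially on $\cK$. Up to inversion, the torus acts on the two summands of $E$ by
the characters $t_1t_2^2$ and $t_1^2t_2$, which form a basis of the characters of
$\bG_m^2/\mu_3$. So $\bG_m^2/\mu_3$ acts generically freely on $E$, and the
quotient parametrizes pairs $(p_1,p_2)$ together with a line through each $p_i$
in the plane $\bP(B)$. By taking the intersection point $r$ of the two lines, we
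see that this quotient is equivariantly birational to $\bP(B)^3=\{(p_1,p_2,r)\}$.

The group $\mathrm{SO}_3$ is transitive on non-isotropic points $r$. Fix
$r=[\beta]$ and write $p_i=[\beta+x_i]$ with $x_i\in\beta^\perp$. The stabilizer
of $r$ acts on $(x_1,x_2)$ as the orthogonal group $\mathrm O_2$ of
$\beta^\perp$. The action of $\mathrm O_2\times\fS_2$ is generically free, and its
field of invariants is generated by the three algebraically independent functions
\[
x_1\cdot x_2,\qquad x_1\cdot x_1+x_2\cdot x_2,\qquad(x_1\cdot x_1)(x_2\cdot x_2).
\]
Hence $G/\mu_3$ acts generically freely on $E$, and $E/G$ is a rational
threefold. The affine bundle $\cK\to E$ therefore descends to an open subset of
$E/G$, where it is Zariski locally trivial (the no-name lemma). Thus $\cK/G$ is
birational to $E/G\times\bC^{18}$.
\end{proof}

\subsection{Smoothness and the discriminant}

Let $\cI$ be the set of pairs $(f,\sigma)$, where $f$ is a split octic in
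$\Gr(6,V)$ and $\sigma\in K(f)$. It is the image of a $\GL(V)$-torsor over $\cK$,
by a map that is invariant under a free action of $\bG_m^2$. So $\cI$ is an
irreducible constructible set of dimension at most $26+100-2=124$. Let
$\Sigma_{54}\subset\bw3V^\vee$ be the closure of its projection.

\begin{proposition}\label{prop:54}
The set $\cI$ has dimension $124$, and $\Sigma_{54}$ is a hypersurface. For
$(f,\sigma)$ very general in $\cI$, the trivector $\sigma$ is smooth and
\begin{equation}\label{eq:pic}
\Pic(X_\sigma)=\bZ H\oplus\bZ e,\qquad q(H,e)=8,\qquad q(e,e)=-2,
\end{equation}
where $e$ is the class dual to $f$. In particular, the period of $X_\sigma$ lies
in $\cD_{54}$.
\end{proposition}

\begin{proof}
We use the construction of Section~\ref{sec:degeneration}. Let $a,b,c,d$ be a
basis of $V_4$ with $\omega(a,d)=\omega(b,c)=1$, the other pairs of basis vectors
being orthogonal. The Lagrangian planes
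\[
\ell_1(t)=\langle a+tc,\ b+td\rangle,\qquad\ell_2(t)=\langle a+td,\ b+t^2c\rangle
\]
describe a conic $\Gamma_1$ and a twisted cubic $\Gamma_2$ in $Y$. In the
Pl\"ucker coordinates
$(z_0,z_1,z_2,z_3,y)=(p_{ab},-p_{bd},p_{ac},-p_{cd},p_{ad})$, we have
\[
Y=\{z_0z_3-z_1z_2+y^2=0\},\qquad\ell_1(t)=(1,0,0,-t^2,t),\qquad
\ell_2(t)=(1,t,t^2,t^3,0).
\]
The two curves meet transversally at $t=0$ and $t=\infty$, and nowhere else.
Their union $\Gamma$ is cut out in $Y$ by the quadrics $yz_1$, $yz_2$,
$z_0z_2-z_1^2$, and $z_1z_3-z_2^2$. We are thus in case (a), and we let
$\pi\colon\Gamma\to\bP^1$ be given by $t$ on both components.

\emph{Step 1: $f_\Gamma$ is a split octic.} Call $u_i,v_i$ the two generators of
$\ell_i(t)$ written above. For general $t$, the annihilator
$\ell_1(t)\cdot\ell_2(t)$ of $f_\Gamma(t)$ has the basis
\begin{align*}
\gamma_1&=u_1u_2&&=a^2+(ac+ad)\,t+cd\,t^2,\\
\gamma_2&=v_1u_2&&=ab+(ad+bd)\,t+d^2t^2,\\
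\gamma_3&=(u_1v_2-v_1u_2)/t&&=(bc-ad-bd)+(ac-d^2)\,t+c^2t^2,\\
\gamma_4&=v_1v_2-t\,u_1u_2&&=b^2+(bd-a^2)\,t+(bc-ac-ad)\,t^2.
\end{align*}
Write $\gamma_i=\sum_j\gamma_{ij}t^j$. The twelve coefficients span $\Sym^2V_4$,
and the two relations among them are
\[
\gamma_{11}-\gamma_{21}-\gamma_{30}+\gamma_{42}=0,\qquad
\gamma_{10}+\gamma_{11}-\gamma_{21}-\gamma_{22}-\gamma_{31}+\gamma_{41}=0.
\]
So the $\gamma_i$ embed $V$ in $H^0(\cO(2)^{\oplus4})$, and these relations form
a basis of $W^\vee$. For $\beta=\beta_0+\beta_1t+\beta_2t^2$, we get
\[
\varphi_\beta=\begin{pmatrix}
\beta_1&-\beta_1&-\beta_0&\beta_2\\
\beta_0+\beta_1&-\beta_1-\beta_2&-\beta_1&\beta_1
\end{pmatrix}.
\]
Let $s$ be a root of $s^2+s-1$. Adding $s$ times the first row to the second
gives
\[
(s\beta_0+\beta_1)\,(s^{-1},0,-1,0)+(\beta_1+s\beta_2)\,(0,-s^{-1},0,1).
\]
This element of $W^\vee$ has rank $2$, and its kernel is spanned by $1-st+t^2$.
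The two values of $s$ give a basis as in \eqref{eq:split}. The resulting split
octic agrees with $f_\Gamma$ for general $t$, hence everywhere. The zeros of its
two nodes are the two pairs $\{x,x^{-1}\}$ of primitive fifth roots of unity.

\emph{Step 2: the nodes persist.} For such a root of unity $x$, the vector
$m_x=xa+x^{-1}b+x^2c+d$ lies in $\ell_1(x)\cap\ell_2(x^{-1})$. Hence $m_x^2$ and
$m_{x^{-1}}^2$ both lie in $V_3=U_x\cap U_{x^{-1}}$. Since
\[
\omega(m_x,m_{x^{-1}})=x+x^2-x^3-x^4\ne0,
\]
we have $\sigma_0(V_3,V_3,V)\ne0$. Let $T$ be as in
Proposition~\ref{prop:deform}. For $z$ close to $o$, the curve $f_z$ is
admissible, and by Lemma~\ref{lem:persist} it has a node close to each node of
$f_\Gamma$. The corresponding elements of $W^\vee$ have rank at most $2$ and, up
to scalars, are close to those of $f_\Gamma$. So \eqref{eq:split} holds for $f_z$,
and $(f_z,\sigma_z)\in\cI$.

\emph{Step 3: conclusion.} By Proposition~\ref{prop:deform}(2), these pairs are
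Zariski dense in $\cI$, and $\dim\cI=124$. So $\Sigma_{54}$ is the hypersurface of
Proposition~\ref{prop:deform}(3). Its very general point is smooth, with Picard
rank at most $2$. By \eqref{eq:class}, the pair $(H,e)$ corresponds to
$(2L-\delta,\Gamma-\delta)$. Since $L\cdot\Gamma=5$ and $\Gamma^2=0$, we find
$q(H,e)=8$ and $q(e,e)=-2$.

It remains to see that $\bZ H+\bZ e$ is saturated. Suppose that $xH+ye$ is
integral, with $x,y\in\bQ$. The coefficient of $\delta$ gives $x+y\in\bZ$.
Pairing with $\Gamma_1$, $\Gamma_2$, and $L$ shows that $4x$, $6x$, and $12x+5y$
are integers. So $2x$, $2y$, and $5y$ are integers, and hence so are $y$ and $x$.
\end{proof}

\subsection{The K3 surface and a moduli space of sheaves}

Let $(S,L)$ be a K3 surface with $\Pic(S)=\bZ L$ and $L^2=54$. The Mukai vector
$v=(2,L,13)$ has square $2$. The moduli space $M_S$ of stable sheaves with this
vector is therefore a fourfold of $\mathrm{K3}^{[2]}$-type, and Mukai's map
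$\theta\colon v^\perp\to H^2(M_S,\bZ)$ is a Hodge isometry \cite{ogrady97}. The
vector $(2,L,14)$ has square $-2$, so it is the vector of a unique stable sheaf
$F$, which is locally free (see \cite{huybrechts}). For both vectors, stability
is the same as slope stability.

Let $D\to S$ be the $\bP^1$-bundle of quotients $F\to\cO_x$. Taking the kernel
$F'$ of such a quotient defines a morphism $D\to M_S$. It is injective because
$F$ is simple and is the double dual of $F'$. It is an immersion because
$\Hom(F',F')\to\Hom(F',F)=\bC$ is surjective, so that
$\Hom(F',\cO_x)\to\Ext^1(F',F')$ is injective. We view $D$ as a divisor in $M_S$.

\begin{proposition}\label{prop:K3}
Let $X=X_\sigma$ satisfy \eqref{eq:pic}. There is a K3 surface $(S,L)$ as above
and an isomorphism $X\simeq M_S$ under which $e=[D]$. The irreducible curves
dual to a positive multiple of $e$ are the fibers of $D\to S$. They are dual to
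$e$, and they form a connected component of the Hilbert scheme of $X$ that is
isomorphic to $S$. Finally, $S$ determines $(X,H)$ up to isomorphism.
\end{proposition}

\begin{proof}
The class $H'\coloneqq H+4e$ is orthogonal to $e$ and has square $54$, and
$\Pic(X)=\bZ H'\oplus\bZ e$.

Add to $H^2(X,\bZ)$ an orthogonal vector $v$ of square $2$ and type $(1,1)$, and
then adjoin $u=\frac12(v+H)$. As $H$ has divisibility $2$, the result is an even
unimodular lattice of signature $(4,20)$. Its algebraic part has the basis
$v,u,e$, with Gram matrix
\[
\begin{pmatrix}2&1&0\\1&6&4\\0&4&-2\end{pmatrix}
\]
of determinant $-54$. The vector $e-v$ is isotropic and pairs to $1$ with $u+v$,
so these two vectors span a hyperbolic plane. By the surjectivity of the period
map, its orthogonal complement is $H^2(S,\bZ)$ for a K3 surface with
$\Pic(S)=\bZ L$ and $L^2=54$. We may thus identify our lattice with the Mukai
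lattice of $S$ in such a way that $e-v=(0,0,1)$. Then $v=(2,jL,*)$, and $j$ is odd
because $v^2=2$. After twisting by a power of $L$, we have $v=(2,L,13)$ and
$e=(2,L,14)$. In particular, $\theta$ is a Hodge isometry from $H^2(X,\bZ)$ to
$H^2(M_S,\bZ)$.

Over a fiber $C$ of $D\to S$, the universal sheaf is the kernel of a surjection
$F\boxtimes\cO_C\to\cO_x\boxtimes\cO_C(1)$. For $\xi\in v^\perp$, we therefore have
$\theta(\xi)\cdot C=\pm\rank\xi=\mp\langle\xi,e\rangle$, with a sign independent of
$\xi$. Composing $\theta$ with $-\mathrm{id}$ and with the reflection in $e$ if
necessary, we identify $H^2(X,\bZ)$ with $H^2(M_S,\bZ)$ so that $C$ is dual to $e$
and $H'$ lies in the positive cone of $M_S$.

Since $H'\cdot C=0$, the restriction $H'|_D$ is the pullback of $nL$ for some
integer $n$. Hence $H'^3\cdot D=0$, and $q(H',D)=0$ by \eqref{eq:fujiki}. As
$D\cdot C=-2$ by adjunction, we get $[D]=e$. An ample class on $M_S$ is of the
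form $\alpha=xH'-yD$ with $x,y>0$. We have
$H'\cdot D\cdot\alpha^2=2q(H',\alpha)q(D,\alpha)>0$, so $n>0$. It follows that
$xH'=\alpha+yD$ is non-negative on every curve, whether or not it lies in $D$.
Thus $H'$ spans a boundary ray of the ample cone of $M_S$.

We now look for the other boundary ray. A class $\kappa=xH'+ye$ of square $-10$
would satisfy $y^2=27x^2+5$, which is impossible modulo $3$. A class of square
$-2$ satisfies $y^2=27x^2+1$. If it is orthogonal to $H'-re$ with $r>0$, then
$x\ne0$ and $r=27|x|/|y|>5$. Hence $H=H'-4e$ is ample on $M_S$, and the Torelli
theorem gives the isomorphism $X\simeq M_S$. The class $H'$ is the positive
generator of $[D]^\perp\subset\Pic(M_S)$, so $S$ determines $(X,H)$.

An irreducible curve dual to a positive multiple of $e$ meets $D$ negatively, so
it lies in $D$. It has degree $0$ with respect to $H'$, so it is a fiber. The
normal bundle of a fiber is an extension of $\cO(-2)$ by $\cO^{\oplus2}$, whose
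space of sections is the tangent space of $S$. This proves the statement on the
Hilbert scheme.
\end{proof}

\subsection{Rationality of the universal K3 surface}

We still have to recover the trivector from the fourfold.

\begin{lemma}\label{lem:torelli}
Outside a countable union of proper closed subsets of $\Sigma_{54}$, two
trivectors that define isomorphic polarized fourfolds are in the same
$\GL(V)$-orbit.
\end{lemma}

\begin{proof}
The invariant hypersurface $\Sigma_{54}$ defines a divisor in $\cM$, which is not
contracted by $\m$ (Section~\ref{sec:moduli}). As $\m$ is birational with normal
target, it is injective on a dense open subset of this divisor
\cite[Lemma~2.3]{bs}. So it suffices to show that, over a point of $\cM$ where
\eqref{eq:pic} holds, the fiber of the quotient map is a single orbit. Let
$[\sigma]$ be in the closed orbit of this fiber. Its stabilizer in $\SL(V)$ is
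reductive. We show that it contains no non-trivial one-parameter subgroup. It is
then finite, so the closed orbit cannot lie in the boundary of another orbit, and
we are done.

Let $\bG_m\to\SL(V)$ fix $[\sigma]$. It fixes $\sigma$, since the discriminant of
$\sigma$ is non-zero. It acts trivially on $X_\sigma$, which has no vector fields.
So $\cQ|_{X_\sigma}$ is the direct sum of its weight subbundles. They are globally
generated, and their first Chern classes add up to $H=H'-4e$. A non-zero nef class
has positive coefficient on $H'$, so all these subbundles but one have trivial
determinant, and are therefore trivial. But Theorem~\ref{thm:known}(2) gives
\[
c_4(\cQ|_{X_\sigma})=c_1^4-3c_1^2c_2+c_2^2+2c_1c_3-c_4=9,
\]
so $\cQ|_{X_\sigma}$ has no trivial summand. Hence it has a single weight $w$. The
weights $u_1,\dots,u_6$ of $\cU^\vee|_{X_\sigma}$ satisfy $\sum u_i=4w$. In the
equivariant exact sequence
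\[
0\to T_{X_\sigma}\to(\cU^\vee\otimes\cQ)|_{X_\sigma}\to\bw3\cU^\vee|_{X_\sigma}\to0,
\]
the first term has weight $0$. Comparing the sums of the squares of the weights of
the other two terms, we find
\[
4\sum u_i^2+56w^2=6\sum u_i^2+64w^2.
\]
So all the weights vanish, and $\bG_m$ acts trivially on $V$.
\end{proof}

\begin{theorem}\label{thm:rational}
The universal K3 surface $\cF_{28,1}$ is birational to $\cK/G$. It is therefore
rational, and $\cF_{28}$ is unirational.
\end{theorem}

\begin{proof}
Let $\sigma$ be very general in $\Sigma_{54}$. The only solutions in
$\Pic(X_\sigma)\otimes\bQ$ of $q(H,x)=8$ and $q(x,x)=-2$ are $e$ and
$\frac8{11}H-e$, and the second is not integral. So $e$ depends only on $\sigma$.
By Propositions~\ref{prop:54} and~\ref{prop:K3}, the curves $f$ in the fiber of
$\cI$ over $\sigma$ are parametrizations of fibers of $D\to S$. This fiber of
$\cI$ has dimension $124-119=5$, so a general fiber of $D\to S$ occurs.

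Let $\cS$ be the closure, in the product of the Hilbert scheme of $\Gr(6,V)$ with
$\Sigma_{54}$, of the set of pairs $(f(\bP^1),\sigma)$ with $(f,\sigma)$ general
in $\cI$. We have just seen that a very general fiber of $\cS\to\Sigma_{54}$ is the
K3 surface $S$ of Proposition~\ref{prop:K3}. Over a dense open subset,
$\cS\to\Sigma_{54}$ is thus a smooth projective family of K3 surfaces. The class
$L$ is monodromy invariant, since a multiple of it is the restriction of a
relatively ample class, and it defines a primitive polarization of degree $54$ on
this family. Sending $(f,\sigma)$ to the surface $S$ marked with the point
$[f(\bP^1)]$ gives a rational map $\cI\dashrightarrow\cF_{28,1}$. It is invariant
under $\GL(V)\times\PGL_2$, so it induces a rational map
\[
\rho\colon\cK/G\dashrightarrow\cF_{28,1}.
\]

Let $(f,\sigma)$ and $(f',\sigma')$ lie outside a suitable countable union of
proper closed subsets of $\cI$, and suppose that they give isomorphic pointed
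surfaces. By Proposition~\ref{prop:K3}, their polarized fourfolds are isomorphic.
By Lemma~\ref{lem:torelli}, we may then assume that $\sigma=\sigma'$. A K3 surface
with Picard group $\bZ L$ and $L^2>2$ has no non-trivial automorphism
\cite[Chapter~15]{huybrechts}, so $f$ and $f'$ parametrize the same curve. By
Lemma~\ref{lem:orbits}, the two pairs come from the same $G$-orbit in $\cK$.

Hence $\rho$ is injective outside a countable union of proper closed subsets. Its
source and target are irreducible of dimension $21$, so it is birational. We
conclude by Proposition~\ref{prop:quotient}.
\end{proof}

\section{The Heegner divisor of degree 68: special cubic fourfolds}
\label{sec:68}

\subsection{A curve of degree 9 with four nodes}

We return to the setting of Section~\ref{sec:degeneration}. This time we choose
the basis $a,b,c,d$ of $V_4$ with $\omega(a,d)=2$ and $\omega(b,c)=1$, the other
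pairs being orthogonal. The vectors
\[
u(t)=a+t(b+c)+t^2d,\qquad v(t)=2b+td+t^2a+2t^3c
\]
span a Lagrangian plane $\ell(t)$. Its Pl\"ucker coordinates span the space
$\langle1,\,t-t^4,\,t^2,\,t^3,\,t^5\rangle$, which embeds $\bP^1$ as a smooth
non-degenerate quintic $\Gamma\subset Y\subset\bP^4$. Such a curve is $3$-regular
\cite{glp}, hence cut out by cubics. We are in case (b), and we take
$\pi(t)=s\coloneqq t^2$.

\begin{lemma}\label{lem:nonic}
The curve $f_\Gamma$ is admissible of degree $9$. It has exactly four nodes. They
are simple, and their zeros are eight distinct points of $\bP^1$. Any three of the
four corresponding elements of $W^\vee$ are linearly independent.
\end{lemma}

\begin{proof}
Write $\gamma_1=u(t)u(-t)$, $\gamma_2-t\gamma_3=u(t)v(-t)$, and
$\gamma_4=v(t)v(-t)$, where the $\gamma_i$ are polynomials in $s$. For general $s$,
they form a basis of $\ell(t)\cdot\ell(-t)$. We have
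\begin{align*}
\gamma_1&=a^2+\big(2ad-(b+c)^2\big)s+d^2s^2,\\
\gamma_2&=2ab+(a^2+bd-cd)\,s+(ad-2bc-2c^2)\,s^2,\\
\gamma_3&=(ad-2bc-2b^2)+(ac-ab+d^2)\,s+2cd\,s^2,\\
\gamma_4&=4b^2+(4ab-d^2)\,s+(a^2-4cd)\,s^2-4c^2s^3.
\end{align*}
The thirteen coefficients $\gamma_{ij}$ span $\Sym^2V_4$, so they embed $V$ in the
space of sections of $Q=\cO(2)^{\oplus3}\oplus\cO(3)$. The three relations among
them are
\[
-\gamma_{10}+2\gamma_{32}+\gamma_{42}
=\gamma_{12}-2\gamma_{20}+\gamma_{41}
=-2\gamma_{22}+2\gamma_{30}+\gamma_{40}+\gamma_{43}=0.
\]
Write $A=\bC^3\oplus\langle1,s\rangle$ and $\beta=\beta_0+\beta_1s+\beta_2s^2$. Then
\[
\varphi_\beta=\begin{pmatrix}
-\beta_0&0&2\beta_2&\beta_2&\beta_1\\
\beta_2&-2\beta_0&0&\beta_1&\beta_0\\
0&-2\beta_2&2\beta_0&\beta_0&\beta_2
\end{pmatrix}
\sim
\begin{pmatrix}
-\beta_0&0&\beta_2&0&\beta_1\\
\beta_2&\beta_0&0&\beta_1&0\\
0&\beta_2&\beta_0&0&0
\end{pmatrix},
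\]
where $\sim$ denotes constant column operations. On the chart $\beta_1=1$, the
cokernel is $\cO/(\beta_0,\beta_2)$. On the chart $\beta_0=1$, it is
$\cO/(\beta_1,\beta_2^3-1)$. At the remaining point $(0,0,1)$, it is zero. In
particular $V$ generates $Q$, and the admissible curve that it defines is
$f_\Gamma$.

There are thus four simple nodes. One is $\beta=s$, with zeros $0$ and $\infty$.
The others are $\beta=1+\zeta s^2$ with $\zeta^3=1$, whose zeros are the six roots
of $s^6=-1$. The left kernels of the matrix at these nodes are spanned by
$(0,0,1)$ and by the vectors $(\zeta,1,-\zeta^2)$. Any three of these four vectors
are independent.
\end{proof}

Let $(f_z,\sigma_z)_{z\in T}$ be the family given by Proposition~\ref{prop:deform}
for this curve, and let $\Sigma_{68}\subset\bw3V^\vee$ be the corresponding
hypersurface.

\begin{proposition}\label{prop:68}
The hypersurface $\Sigma_{68}$ is unirational.
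\end{proposition}

\begin{proof}
Fix $Q=\cO(2)^{\oplus3}\oplus\cO(3)$ and $\tV=H^0(Q)$. For $0\le n\le4$, let $P_n$
parametrize the following data:
\begin{itemize}
\item distinct points $x_1,y_1,\dots,x_n,y_n$ of $\bP^1$;
\item non-zero elements $w_i\in Q_{x_i}^\vee\oplus Q_{y_i}^\vee\subset\tV^\vee$ that
span a space of dimension $\min(n,3)$, with $w_1+w_2+w_3+w_4=0$ if $n=4$;
\item an injective linear map $V\to\bigcap_i\ker w_i\subset\tV$ for which
$\coker\varphi$ has finite support.
\end{itemize}
No non-zero section of $Q$ vanishes at eight points, so the linear condition
$\sum w_i=0$ has constant rank. Hence $P_n$ is open in a tower of vector bundles,
each defined over an open subset of the previous stage, starting from
$(\bP^1)^{2n}$. If it is not empty, it is an irreducible rational variety.

By \eqref{eq:node}, a point of $P_n$ defines an admissible curve $f$ with at least
$n$ nodes, so $\dim K(f)\ge10+n$ by Proposition~\ref{prop:count}. The locus
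$P_n^\circ$ where equality holds is therefore open. Over it, the spaces $K(f)$ form
a vector bundle $\cK_n$, whose total space is rational or empty.

Let $z\in T$ be close to $o$. By Lemma~\ref{lem:nonic} and semicontinuity, $f_z$ is
admissible and has $n\le4$ nodes, all simple, which are close to $n$ distinct nodes
of $f_\Gamma$. Their zeros are distinct, and any three or fewer of the
corresponding $w_i$ are independent. If $n=4$, we can rescale the $w_i$ so that
their sum is zero, because $\dim W=3$. By Proposition~\ref{prop:count}, the curve
$f_z$ comes from a point of $P_n^\circ$, and so $\sigma_z$ lies in the image of
$\cK_n\to\bw3V^\vee$.

These $\sigma_z$ are Zariski dense in $\Sigma_{68}$. So for some $n$, the closure of
the image of $\cK_n$ contains $\Sigma_{68}$. This closure is irreducible. It is not
the whole space, since a very general $X_\sigma$ contains no curve whose degree
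divides $9$. Hence it is equal to $\Sigma_{68}$.
\end{proof}

\subsection{The associated cubic fourfolds}

The passage from trivectors to cubic fourfolds is a matter of lattices, and it is
studied for all discriminants in \cite{bffm}. We give the direct argument in our
case, since we need the association to be a rational map.

\begin{theorem}\label{thm:68}
The Heegner divisor $\cD_{68}$ and the Hassett divisor $\cC_{68}$ are unirational.
\end{theorem}

\begin{proof}
By \eqref{eq:class}, we have $e_\Gamma=\Gamma-\frac12\delta$. The class
$m\coloneqq\frac12H-e_\Gamma=L-\Gamma$ is integral, and $N=\bZ H+\bZ m$ has Gram
matrix
\[
\begin{pmatrix}22&2\\2&-6\end{pmatrix}
\]
of determinant $-136$. A proper overlattice would have determinant $-34$, whereas
the determinant of an even lattice of rank $2$ is $0$ or $3$ modulo $4$. So $N$ is
saturated in $\Lambda$, and $|\disc N^\perp|=68$. By
Proposition~\ref{prop:deform} and Section~\ref{sec:moduli}, the hypersurface
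$\Sigma_{68}$ dominates $\cD_{68}$, which is therefore unirational.

Let $Z$ be the quotient of the period domain of $N^\perp$ by the group of
isometries of $\Lambda$ that are the identity on $N$. It is an irreducible
quasi-projective variety that maps onto $\cD_{68}$. An isometry of $\Lambda$ that
fixes $H$ and identifies two very general periods orthogonal to $N$ must preserve
$N$. It sends $m$ to $m$ or to $\frac2{11}H-m$, and the second class is not
integral. So it is the identity on $N$, and $Z\to\cD_{68}$ is birational.

The class $h\coloneqq H+2m\in N$ has square $6$ and divisibility $2$. By \cite{bd},
the lattice $h^\perp$ is, up to sign, the primitive cohomology lattice of a cubic
fourfold. The inclusion $N^\perp\subset h^\perp$ thus induces a morphism from $Z$ to
the period space of cubic fourfolds. Its image is the divisor of special periods of
discriminant $|\disc N^\perp|=68$. This divisor is irreducible, and it is birational
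to $\cC_{68}$ by the Torelli theorem for cubic fourfolds (see \cite{hassett}). So
$\cC_{68}$ is dominated by the unirational variety $Z$.
\end{proof}

\appendix

\section{A lemma in multilinear algebra}

Let $Q=\bigoplus_{i=1}^4\cO_{\bP^1}(d_i)$, with $d_1=d_2=d_3=2$ and $d_4\in\{2,3\}$,
and let $\tV$, $A$, and $B$ be as in Section~\ref{sec:nodes}. We view exterior and
symmetric powers as subspaces of tensor powers. Multiplying the first two factors of
$A^{\otimes3}$ by the two factors of $B^{\otimes2}$ gives a map
$\bw3A\otimes\Sym^2B\to\bw2\tV\otimes A$. In the same way we get a map
$B\otimes\bw2A\to\tV\otimes A$.

\begin{lemma}\label{lem:kernel}\leavevmode
\begin{enumerate}
\item The first map is an isomorphism onto the kernel of
$\bw2\tV\otimes A\to\tV\otimes H^0((\Sym^2Q)(-2))$.
\item The second map is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $\tV\otimes\tV\otimes A$ is a collection of polynomials
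$\eta_{ijk}(x,y,z)$ of degrees at most $d_i$, $d_j$, and $d_k-2$ in $x$, $y$, and
$z$. It belongs to the kernel in (1) if and only if
\begin{align}
\eta_{ijk}(x,y,z)&=-\eta_{jik}(y,x,z),\label{eq:S}\\
\eta_{ijk}(x,y,y)&=-\eta_{ikj}(x,y,y).\label{eq:T}
\end{align}
Call an index $i$ \emph{small} if $d_i=2$ and \emph{large} otherwise. When $k$ is
small, $\eta_{ijk}$ does not depend on $z$. All our spaces and maps are graded by
the number of large indices, so we treat each graded piece in turn. Below, $i$ and
$j$ are small.

\emph{No large index.} By \eqref{eq:T}, $\eta$ is skew in its last two indices, and
then by \eqref{eq:S} also in its first and last. So it is totally skew in the
indices, and symmetric in $(x,y)$ by \eqref{eq:S}. This is exactly the corresponding
piece of $\bw3A\otimes\Sym^2B$.

\emph{One large index.} By \eqref{eq:T}, $\eta_{4ij}$ is skew in $(i,j)$. We also
have
\[
\eta_{ij4}(x,y,y)=-\eta_{i4j}(x,y)=\eta_{4ij}(y,x).
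\]
So the $\eta_{ij4}$ determine $\eta$, and $\eta_{ij4}+\eta_{ji4}$ vanishes for $z=y$.
By \eqref{eq:S}, this sum also vanishes for $z=x$. Having degree at most $1$ in $z$,
it is zero. Hence $\eta_{ij4}$ is skew in $(i,j)$ and symmetric in $(x,y)$. It is
thus a sum of products $g(x,y)l(z)$ with $g\in\Sym^2B$ and $l\in H^0(\cO(1))$, and
$\eta$ comes from a unique element of $\bw3A\otimes\Sym^2B$.

\emph{Two large indices.} By \eqref{eq:T}, we have $\eta_{i44}=(y-z)g_i(x,y)$ with
$g_i\in B\otimes B$. Then \eqref{eq:S} and \eqref{eq:T} give
$\eta_{4i4}=(z-x)g_i(y,x)$ and $\eta_{44i}=(x-y)g_i(y,x)$. Applying \eqref{eq:S} to
$\eta_{44i}$ shows that $g_i$ is symmetric. As $y-z$ spans $\bw2H^0(\cO(1))$, again
$\eta$ comes from a unique element of $\bw3A\otimes\Sym^2B$.

\emph{Three large indices.} The polynomial $\eta_{444}$ vanishes for $z=y$ and for
$z=x$, so it is zero. The corresponding piece of $\bw3A$ is zero as well. This
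proves (1).

For (2), the three graded pieces of $B\otimes\bw2A$ are sent to collections whose
components of index $(i,j)$, $(i,4)$, and $(4,4)$ are given respectively by
\[
\beta\mapsto\beta(y),\qquad\beta\otimes l\mapsto\beta(y)l(z),\qquad
\beta\mapsto\beta(y)(y-z).
\]
These three maps are injective.
\end{proof}

\end{document}
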